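\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\sJ}{{\mathcal{J}}}
\newcommand{\sN}{{\mathcal{N}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sW}{{\mathcal{W}}}
\newcommand{\sY}{{\mathcal{Y}}}
\newcommand{\sZ}{{\mathcal{Z}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Vanishing orders of polynomials on analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

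\begin{document}

\begin{abstract}
We determine, up to constant factors, the largest order to which a polynomial
of degree $d$ can vanish at a very general point of an arbitrary complex
submanifold of $\C^N$. The order grows like $d^\alpha$, where $\alpha$ is a
rational number given by the algebraic varieties that meet the manifold in
excess dimension. This computes Izumi's transcendency index at a very general
point, where previously only an upper bound was known. More generally, we show
that the generic initial monomials of the polynomials of degree $d$ fill out a
box whose sides are explicit powers of $d$. As a consequence we obtain zero
estimates and interpolation estimates at any number of general points, both
optimal up to constants.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $M \subset \C^N$ be a connected complex submanifold of dimension
$m \geq 1$, not necessarily closed. Its Zariski closure $X$ is irreducible,
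and we put $n = \dim X$. Denote by $V_d \subset \sO(M)$ the space of
restrictions of polynomials of degree at most $d$. For $p \in M$ write
\begin{equation}
\theta_p(d) = \max \{ \ord_p P : P \in V_d,\ P \neq 0 \} .
\end{equation}
A basic question, both in transcendence theory and in local analytic geometry,
is how fast $\theta_p(d)$ grows. Following Izumi, the \emph{transcendency
index} of $M$ at $p$ is
\begin{equation}
\alpha(M,p) = \limsup_{d \to \infty} \frac{\log \theta_p(d)}{\log d} .
\end{equation}
Counting coefficients gives $\alpha(M,p) \geq n/m$. At a special point the
index can be infinite (Example~\ref{ex:lacunary}). We study the index at a
\emph{very general} point, that is, outside a countable union of proper
analytic subsets of $M$.

Optimal estimates have long been known when $M$ has extra structure. For
analytic subgroups of commutative algebraic groups we have the zero estimates
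of W\"ustholz~\cite{Wustholz} and Philippon~\cite{Philippon} and the
interpolation estimate of Masser~\cite{Masser}. There the obstructions are
algebraic subgroups, which Fischler and Nakamaye~\cite{FN} arranged in a chain.
For trajectories of polynomial vector fields, where $m=1$, see
Nesterenko~\cite{Nesterenko}, Gabrielov~\cite{Gabrielov} and
Binyamini~\cite{Binyamini}. If $M$ is algebraic, then $\theta_p(d)$ grows
linearly, and Izumi~\cite{Izumi92} proved the converse. In the algebraic case
the finer structure of jets at a very general point was studied by Ein,
K\"uchle and Lazarsfeld~\cite{EKL}, Ambro and Ito~\cite{AI}, and Fulger and
Lozovanu~\cite{FL}.

For an arbitrary $M$, the best result we know is due to Izumi~\cite{Izumi15},
who showed that $\alpha(M,p) \leq n$ at a very general point. This settles the
case of curves. For $m \geq 2$ it leaves the index anywhere between $n/m$ and
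$n$.

In this article we compute the index. The role of the algebraic subgroups is
played by foliations whose leaves have small Zariski closure.

\begin{defn} \label{defn:slopes}
A pair of integers $(c,h)$ with $0 \leq c \leq m$ and $h \geq 0$ is
\emph{admissible} if some open subset of $M$ is a coordinate polydisc, with
coordinates $(y,z) \in \C^c \times \C^{m-c}$, in which every slice
$\{ y = \text{const} \}$ lies in an algebraic variety of dimension at most
$n-h$. Let $\varphi$ be the least concave function on $[0,m]$ with
$\varphi(c) \geq h$ for all admissible pairs. The \emph{slopes} of $M$ are
\begin{equation}
\alpha_i = \varphi(i) - \varphi(i-1), \qquad i = 1,\ldots,m .
\end{equation}
\end{defn}

We have $\varphi(0)=0$ and $\varphi(m)=n$, and every admissible pair satisfies
$h \leq n-m+c$. Hence the slopes are rational numbers with
\begin{equation} \label{eq:slopes}
\alpha_1 \geq \cdots \geq \alpha_m \geq 1, \qquad
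\alpha_1 + \cdots + \alpha_m = n ,
\end{equation}
and $\alpha_1$ is the maximum of $h/c$ over the admissible pairs with
$c \geq 1$. Let $\rho_p(d,t)$ be the codimension in $V_d$ of
$\{ P : \ord_p P \geq t \}$. Our first main result is the following.

\begin{thm} \label{thm:main}
There are constants $\kappa, C > 0$, depending only on $M$, such that for a
very general $p \in M$ and all integers $d,t \geq 1$,
\begin{equation} \label{eq:theta}
\kappa\, d^{\alpha_1} \leq \theta_p(d) \leq mn (\deg X)\, d^{\alpha_1}
\end{equation}
and
\begin{equation} \label{eq:rho}
\kappa \prod_{i=1}^m \min(t,d^{\alpha_i}) \leq \rho_p(d,t) \leq
C \prod_{i=1}^m \min(t,d^{\alpha_i}) .
\end{equation}
In particular $\alpha(M,p) = \alpha_1$. This number is rational and at most
$n-m+1$.
\end{thm}

For example, the index of a transcendental surface in $\C^3$ at a very general
point is $2$ if the surface is locally foliated by algebraic curves, and $3/2$
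otherwise. The earlier bound was $3$.

The second main result treats several points. It is the analogue, for general
points of an arbitrary manifold, of the estimates of Philippon and Masser. Put
\begin{equation}
\Phi(d,T) = \prod_{i=1}^m \max \Bigl( 1, \frac{d^{\alpha_i}}{T} \Bigr)
= \max_{(c,h) \text{ admissible}} \frac{d^h}{T^c} .
\end{equation}

\begin{thm} \label{thm:multi}
There are constants $\kappa, C > 0$, depending only on $M$, such that the
following holds for all integers $d,T,S \geq 1$ and all $(p_1,\ldots,p_S)$
outside a proper analytic subset of $M^S$.
\begin{enumerate}[(i)]
\item If $S \geq C\, \Phi(d,T)$, then no nonzero $P \in V_d$ vanishes to order
at least $T$ at every $p_j$. If $S \leq \kappa\, \Phi(d,T)$, then some nonzero
$P \in V_d$ does.
\item If $T \leq \kappa\, d^{\alpha_m}$ and $S T^m \leq \kappa\, d^n$, then
arbitrary jets of order $T-1$ at $p_1,\ldots,p_S$ are interpolated by an
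element of $V_d$. Conversely, such interpolation requires
$T \leq C d^{\alpha_m}$ and $S T^m \leq C d^n$.
\end{enumerate}
\end{thm}

The proofs use the generic initial monomials of a space of holomorphic
functions, introduced by Grundmeier, Lebl and Vivas~\cite{GLV} and shown to be
a biholomorphic invariant by Grundmeier and Lebl~\cite{GL}. The generic initial
monomials of $V_d$ are comparable to a box, and the volume of this box is
comparable to $d^n$. So it is enough to bound each side from above. We bound
the longest side by combining the pigeonhole and B\'ezout argument of
\cite{Philippon,Wustholz} with the idea, used in \cite{EKL}, of differentiating
with respect to the general point. We bound the other sides by applying this
estimate to the leaves of the extremal foliations.

In section~\ref{section:gins} we collect the facts about initial monomials. In
section~\ref{section:families} we show that a subvariety through almost any
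point gives an admissible pair. Section~\ref{section:zero} contains the zero
estimate. In sections \ref{section:shape} and \ref{section:multi} we prove the
two main theorems, and in section~\ref{section:examples} we give examples.

\section{Generic initial monomials} \label{section:gins}

Order the monomials in $x_1,\ldots,x_m$ as follows: $x^\beta > x^\gamma$ if
$\abs{\beta} < \abs{\gamma}$, or if $\abs{\beta} = \abs{\gamma}$ and the first
nonzero entry of $\beta-\gamma$ is positive. The \emph{initial monomial} of a
nonzero power series is its largest monomial. The initial monomial of a product
is the product of the initial monomials.

Let $V \subset \sO(M)$ be a finite dimensional subspace, and let
$\xi = (\xi_1,\ldots,\xi_m)$ be a frame of $T_pM$. Take coordinates $x$
centered at $p$ with $\partial/\partial x_i = \xi_i$ at $p$. Let
$\operatorname{in}_\xi(V) \subset \N_0^m$ be the set of exponents of the
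initial monomials of nonzero elements of $V$. The initial monomial of $f$ is
determined by the \emph{leading form} of $f$, that is, the lowest order part of
its Taylor series, which is a polynomial on $T_pM$. Hence
$\operatorname{in}_\xi(V)$ depends only on $\xi$. It has $\dim V$ elements. The
number of its elements with $\abs{\beta} < t$ is the codimension of
$\{ f \in V : \ord_p f \geq t \}$.

The following version of Galligo's theorem is from \cite{GLV}; see also
\cite{GL}. We include a short proof. Write $e_1,\ldots,e_m$ for the standard
basis vectors.

\begin{prop} \label{prop:galligo}
There is a set $\gin(V) \subset \N_0^m$ such that
$\operatorname{in}_\xi(V) = \gin(V)$ for almost every frame $\xi$ of $M$. If
$\beta \in \gin(V)$ and $\beta_j > 0$, then $\beta - e_j \in \gin(V)$, and
$\beta - e_j + e_\ell \in \gin(V)$ for every $\ell < j$.
\end{prop}

\begin{proof}
Work in a connected chart, and identify frames with affine maps
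$\tau(x) = p + gx$. The set $\operatorname{in}_\tau(V)$ is determined by the
ranks of the maps taking $f \in V$ to the first $k$ Taylor coefficients of
$f \circ \tau$, for $k=1,2,\ldots$. Each rank is maximal outside a proper
analytic set of $\tau$, and for large $k$ the maximum is $\dim V$. So
$\operatorname{in}_\tau(V)$ is constant outside a proper analytic set.
Overlapping charts give the same value, and $M$ is connected. This proves the
first claim.

Let $\tau_0$ be a frame at which all the ranks are maximal. For $\tau$ near
$\tau_0$ we can choose $f_\tau \in V$, holomorphic in $\tau$, with
\begin{equation}
f_\tau \circ \tau = x^\beta + \text{smaller monomials} .
\end{equation}
Substitute $\tau(x) = \tau_0(x + s e_j)$ or
$\tau(x) = \tau_0(x + s x_\ell e_j)$, and differentiate at $s=0$. We obtain an
element $\dot f \in V$ with
\begin{equation}
\dot f \circ \tau_0 = - D (f_{\tau_0} \circ \tau_0) +
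\text{monomials smaller than } x^\beta ,
\end{equation}
where $D = \partial_j$ or $D = x_\ell \partial_j$. The initial monomial of
$D(f_{\tau_0} \circ \tau_0)$ is $x^{\beta-e_j}$ or $x^{\beta-e_j+e_\ell}$
respectively. Both are larger than $x^\beta$, so this is also the initial
monomial of $\dot f \circ \tau_0$.
\end{proof}

Write $A_d = \gin(V_d)$. Call a frame $\xi$ \emph{generic} if
$\operatorname{in}_\xi(V_d) = A_d$ for all $d$. By Fubini's theorem, almost
every point of $M$ carries a generic frame.

Each number $\rho_p(d,t)$ is the rank of a holomorphic bundle map, so it is
constant outside a proper analytic subset of $M$. These numbers determine
$\theta_p(d)$. We write $\rho(d,t)$ and $\theta(d) = \theta_M(d)$ for the
values at a very general point. Thus
\begin{equation} \label{eq:count}
\rho(d,t) = \# \{ \beta \in A_d : \abs{\beta} < t \} , \qquad
\theta(d) = \max \{ \abs{\beta} : \beta \in A_d \} .
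\end{equation}
Define the \emph{widths} of $A_d$ by
\begin{equation}
w_i(d) = \max \{ t : t e_i \in A_d \} .
\end{equation}

\begin{lemma} \label{lemma:widths}
Let $d \geq 1$.
\begin{enumerate}[(i)]
\item We have $\theta(d) = w_1(d) \geq \cdots \geq w_m(d) \geq 1$.
\item We have
$A_d \subset \{ \beta \in \N_0^m : \beta_i \leq w_i(d) \text{ for all } i \}
\subset A_{md}$.
\item Let $\xi$ be a generic frame at $p$, and let $v$ be a nonzero vector in
the span of $\xi_1,\ldots,\xi_i$. Then there is a $P \in V_d$ with
$\ord_p P = w_i(d)$ whose leading form does not vanish at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the first inclusion in (ii) follow from
Proposition~\ref{prop:galligo} and the fact that $V_1$ realizes all 1-jets. For
the second inclusion, write $\beta = \sum \beta_i e_i$. Each $\beta_i e_i$ is
in $A_d$, and we multiply the corresponding elements of $V_d$.

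For (iii), Proposition~\ref{prop:galligo} shows that every monomial of degree
$w_i(d)$ in $x_1,\ldots,x_i$ is the initial monomial of an element of $V_d$.
Restrict the leading forms of these elements to
$x_{i+1} = \cdots = x_m = 0$. The restrictions have distinct initial monomials,
so they span all forms of degree $w_i(d)$ in $x_1,\ldots,x_i$. One of them does
not vanish at $v$.
\end{proof}

\section{Subvarieties through general points} \label{section:families}

Let $Z \subset M$ be an irreducible germ of an analytic set, and let
$\overline{Z}$ be its Zariski closure in $\C^N$. Put
\begin{equation}
c(Z) = m - \dim Z , \qquad h(Z) = n - \dim \overline{Z} .
\end{equation}

We use two standard facts about a holomorphic map $f \colon Y \to U$ from a
locally closed analytic set to a complex manifold; see
\cite[Chapter V]{Loj}.
\begin{enumerate}[(F1)]
\item For each $s$, the set of $y \in Y$ with $\dim_y f^{-1}(f(y)) \geq s$ is
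closed and analytic in $Y$. If $Y$ is irreducible and $f$ has generic rank $r$,
then $\dim_y f^{-1}(f(y)) \geq \dim Y - r$ for every $y$.
\item The set $Y$ is a countable union of manifolds on each of which $f$ has
constant rank. In particular, almost every fiber of $f$ is empty or has
dimension at most $\dim Y - \dim U$.
\end{enumerate}

\begin{lemma} \label{lemma:diagonal}
Let $U \subset \C^m$ be a ball, and let $\sZ \subset U \times U$ be an analytic
set containing the diagonal. Suppose that the fibers of one of the two
projections $\sZ \to U$ have dimension at least $s$ at every point of the
diagonal. Then $\sZ$ has an irreducible component of dimension at least $m+s$
that contains the diagonal. Moreover, the fibers of the other projection also
have dimension at least $s$ at every point of the diagonal.
\end{lemma}

\begin{proof}
For almost every $a \in U$, each component $\sZ'$ of $\sZ$ through $(a,a)$
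contains the diagonal, and by (F2) its fiber over $a$ has dimension at most
$\dim \sZ' - m$. So one such component has dimension at least $m+s$. The last
claim follows by applying (F1) to this component.
\end{proof}

\begin{prop} \label{prop:spread}
There is a set $\sN \subset M$ of measure zero such that
$\bigl(c(Z),h(Z)\bigr)$ is admissible for every irreducible germ $Z \subset M$
at a point outside $\sN$.
\end{prop}

\begin{proof}
We may work in a coordinate ball $U \subset M$. Fix integers $e,r,c,k$. For an
$r$-tuple $Q$ of polynomials of degree at most $e$, let $W_Q \subset \C^N$ be
its zero set. By (F1), the set
\begin{equation}
E = \{ (Q,q) : q \in W_Q \cap U,\ \dim_q W_Q \leq k,\
\dim_q (W_Q \cap U) \geq m-c \}
\end{equation}
is locally closed and analytic. Decompose it as in (F2) for the projection
$E \to U$. Let $\sN$ be the union, over all $e,r,c,k$, of the images of the
pieces on which the rank is less than $m$. Then $\sN$ has measure zero.

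Let $Z$ be an irreducible germ at $p \notin \sN$. Put $c = c(Z)$ and
$k = \dim \overline{Z}$, and choose $Q$ with $W_Q = \overline{Z}$. The point
$(Q,p)$ lies on a piece of $E$ on which the projection is a submersion. So
after shrinking $U$ around $p$ there is a holomorphic section
$q \mapsto (Q_q,q) \in E$. Apply Lemma~\ref{lemma:diagonal} to
\begin{equation}
\sZ = \{ (q,x) \in U \times U : x \in W_{Q_q} \} .
\end{equation}
We obtain a component $\sZ'$ that contains the diagonal and has dimension
$2m - c'$ with $c' \leq c$. Both projections $\pr_1, \pr_2 \colon \sZ' \to U$
are onto, so both have generic rank $m$. By (F1), we have
$\dim_x W_{Q_q} \leq k$ on a neighborhood of the diagonal in $\sZ$. In this
neighborhood, choose a smooth point $(q,x)$ of $\sZ'$ at which both projections
are submersions.

The differential of $\pr_2$ is injective on the kernel of $d\pr_1$, which has
dimension $m-c'$. Enlarge this kernel to an $m$-dimensional subspace of
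$T_{(q,x)}\sZ'$ on which $d\pr_2$ is bijective. Let $B \subset U$ be a
$c'$-dimensional submanifold through $q$, tangent to the image of this subspace
under $d\pr_1$. Then $\pr_2 \colon \pr_1^{-1}(B) \to U$ is biholomorphic near
$(q,x)$. Hence $\pr_1 \circ \pr_2^{-1}$ is a submersion from a neighborhood of
$x$ to $B$.

Use this submersion for the first $c'$ coordinates of a small polydisc around
$x$. Each slice is a connected manifold contained in some $W_{Q_{q'}}$, and
this set has dimension at most $k$ along the slice. So the slice lies in an
algebraic variety of dimension at most $k$. Thus $(c',n-k)$ is admissible.
Fixing $c-c'$ more coordinates shows that $(c,n-k)$ is admissible.
\end{proof}

\section{The zero estimate} \label{section:zero}

In this section we show that a high order of vanishing at a general point is
always explained by a subvariety. The subvariety may depend on $d$, but the
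constant does not.

\begin{prop} \label{prop:zero}
Let $d \geq 1$, and let $\sN \subset M$ be any set of measure zero. Then there
is an irreducible germ $Z \subset M$, at a point outside $\sN$, such that
$c(Z) \geq 1$ and
\begin{equation}
\theta(d) \leq mn (\deg X)\, d^{\,h(Z)/c(Z)} .
\end{equation}
\end{prop}

\begin{proof}
Regard the elements of $V_d$ as functions on $X$. Write $\theta = \theta(d)$,
and put
\begin{equation}
\tau = \Bigl\lfloor \frac{\theta-1}{n} \Bigr\rfloor , \qquad
t_j = \theta - j\tau \quad (j = 0,\ldots,n) .
\end{equation}
Then $t_n \geq 1$ and $\theta \leq n(\tau+1)$.

Choose a coordinate ball $U \subset M$, contained in the regular part
$X_{\mathrm{reg}}$, over which the spaces
\begin{equation}
\sJ_t(q) = \{ P \in V_d : \ord_q P \geq t \} , \qquad t \leq \theta ,
\end{equation}
form holomorphic vector bundles $\sJ_t$. We write a section of $\sJ_t$ as a
function $P(q,z)$ on $U \times X$. Its restriction to $U \times U$ vanishes to
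order at least $t$ along the diagonal. Therefore each first derivative of $P$
in $q$ is a section of $\sJ_{t-1}$.

\emph{Step 1: A common component.}
Let $\Gamma = \{ (q,q) : q \in U \}$, and consider the analytic sets
\begin{equation}
\sW_j = \{ (q,z) \in U \times X_{\mathrm{reg}} :
P(z) = 0 \text{ for all } P \in \sJ_{t_j}(q) \} .
\end{equation}
We have $\sW_0 \supset \cdots \supset \sW_n \supset \Gamma$. The set $\sW_0$ is
nowhere dense because $\sJ_\theta \neq 0$. Let $h_j$ be the least codimension
of an irreducible component of $\sW_j$ containing $\Gamma$. Then
$1 \leq h_0 \leq \cdots \leq h_n \leq n$. So there is a $j$ with
$h_j = h_{j+1}$; call this number $h$.

Let $\sY$ be a component of $\sW_{j+1}$ of codimension $h$ that contains
$\Gamma$. Then $\sY$ is also a component of $\sW_j$. For every section $P$ of
$\sJ_{t_j}$ and every $\abs{\beta} \leq \tau$, the derivative
$\partial_q^\beta P$ is a section of $\sJ_{t_{j+1}}$. Hence
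\begin{equation} \label{eq:vanish}
\partial_q^\beta P = 0 \quad \text{on } \sY
\qquad \text{for } \abs{\beta} \leq \tau .
\end{equation}

The projection $\pr_1 \colon \sY \to U$ is onto, so it has generic rank $m$.
Let $\sY^\circ \subset \sY$ be the dense open set of smooth points of $\sW_j$
at which $\pr_1$ is a submersion and $\pr_2 \colon \sY \to X_{\mathrm{reg}}$
has its generic rank. The fibers of $\pr_1$ in $\sY^\circ$ have dimension
$n-h$, and $\pr_2$ embeds them. So the generic rank of $\pr_2$ is $n-h+b$ for
some integer $b$ with $0 \leq b \leq \min(m,h)$.

\emph{Step 2: The multiplicity of the component.}
We claim that
\begin{equation} \label{eq:bezout}
\binom{\tau+b}{b} \leq (\deg X)\, d^h .
\end{equation}
Fix $(q,z) \in \sY^\circ$. Let $W$ be the irreducible component through $z$ of
the common zero set of $\sJ_{t_j}(q)$ in $X$. It is an algebraic variety of
codimension $h$ in $X$. For general $P_1,\ldots,P_h \in \sJ_{t_j}(q)$, it is a
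component of $X \cap \{ P_1 = \cdots = P_h = 0 \}$. Move $z$ slightly within
$W$ so that it lies on no other component. We still have
$(q,z) \in \sY^\circ$.

Choose a $b$-dimensional submanifold $\widetilde\Sigma \subset \sY^\circ$
through $(q,z)$ that $\pr_2$ maps biholomorphically onto a submanifold $\Sigma$
with $T_z\Sigma \cap T_zW = 0$. Extend each $P_i$ to a section of $\sJ_{t_j}$.
For $(q',z') \in \widetilde\Sigma$, expand $P_i(\,\cdot\,,z')$ around $q'$ and
use \eqref{eq:vanish}. We get
\begin{equation}
P_i(q,z') = O\bigl(\abs{q-q'}^{\tau+1}\bigr)
= O\bigl(\abs{z-z'}^{\tau+1}\bigr) .
\end{equation}
Thus $P_i|_\Sigma$ vanishes to order at least $\tau+1$ at $z$.

Enlarge $\Sigma$ to an $h$-dimensional submanifold $\Lambda \subset X$ that is
transverse to $W$ at $z$. Near $z$, the varieties $X$ and $W$ are smooth and
$W$ is the whole zero set of $P_1,\ldots,P_h$. Therefore the intersection
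multiplicity of $W$ in $X \cap \{ P_1 = \cdots = P_h = 0 \}$ equals
\begin{equation}
\dim \sO_{\Lambda,z}/(P_1,\ldots,P_h)
\geq \dim \sO_{\Sigma,z}/\mathfrak{m}_z^{\tau+1} = \binom{\tau+b}{b} .
\end{equation}
By the refined B\'ezout theorem \cite[\S 12.3]{Fulton}, a proper component of
the intersection of $X$ with $h$ hypersurfaces of degree at most $d$ has
multiplicity at most $(\deg X)\, d^h$. This proves \eqref{eq:bezout}.

\emph{Step 3: The intersection with $M$.}
We have $\dim \sY = m+n-h$. By (F1), every fiber of
$\pr_2 \colon \sY \to X_{\mathrm{reg}}$ has dimension at least $m-b$ at each of
its points. Apply Lemma~\ref{lemma:diagonal} to $\sY \cap (U \times U)$. It
follows that for every $q \in U$ the set $\{ x \in U : (q,x) \in \sY \}$ has
dimension at least $m-b$ at $q$.

For almost every $q \in U$, each component of $\sW_j$ through $(q,q)$ contains
$\Gamma$, and so has codimension at least $h$. By (F2), for almost every $q$
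the fibers of these components over $q$ have dimension at most $n-h$. Choose
$q \notin \sN$ with both properties. Then the common zero set of
$\sJ_{t_j}(q)$ in $X$ is an algebraic set of dimension at most $n-h$ at $q$.

Let $Z$ be a component of maximal dimension of the germ of
$\{ x \in U : (q,x) \in \sY \}$ at $q$. It lies in this algebraic set, so
$h(Z) \geq h \geq 1$. In particular $Z$ is not the germ of $M$, and therefore
\begin{equation}
1 \leq c(Z) \leq b .
\end{equation}
Finally, \eqref{eq:bezout} gives $(\tau+1)^b \leq b!\, (\deg X)\, d^h$. Hence
\begin{equation}
\theta \leq n(\tau+1) \leq nb (\deg X)\, d^{h/b}
\leq mn (\deg X)\, d^{\,h(Z)/c(Z)} . \qedhere
\end{equation}
\end{proof}

\section{The shape of the generic initial set} \label{section:shape}

To bound the remaining widths, we expand polynomials along a general leaf of a
foliation. Let $(y,z) \in \C^c \times \C^{m-c}$ be coordinates on a polydisc in
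$M$, and write $L_s = \{ y = s \}$. The dimension of $V_d|_{L_s}$ is maximal
for $s$ outside a proper analytic set.

\begin{lemma} \label{lemma:leaf}
Suppose that $\dim V_d|_{L_s}$ is maximal at $s = 0$. Write a nonzero
$P \in V_d$ as $P = \sum_\beta y^\beta P_\beta(z)$, and let $j$ be the least
value of $\abs{\beta}$ with $P_\beta \neq 0$. Then
$P_\beta \in V_d|_{L_0}$ whenever $\abs{\beta} = j$.
\end{lemma}

\begin{proof}
Choose $g_1,\ldots,g_r \in V_d$ that restrict to a basis of $V_d|_{L_0}$.
Choose points $z_1,\ldots,z_r$ such that the matrix $[g_i(0,z_k)]$ is
invertible. For $s$ near $0$ the $g_i$ are still independent on $L_s$, so by
maximality they span $V_d|_{L_s}$. By Cramer's rule,
\begin{equation}
P(y,z) = \sum_{i=1}^r a_i(y)\, g_i(y,z)
\end{equation}
with $a_i$ holomorphic near $0$. Let $j'$ be the least order of any $a_i$ at
$0$, and let $a_i'$ be the part of $a_i$ of degree $j'$. The part of $P$ of
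degree $j'$ in $y$ is $\sum a_i'(y) g_i(0,z)$. It is nonzero because the
$g_i(0,z)$ are independent. Hence $j' = j$, and the lemma follows.
\end{proof}

\begin{thm} \label{thm:box}
There are constants $\kappa, C > 0$, depending only on $M$, such that for all
$d \geq 1$,
\begin{equation}
\{ \beta \in \N_0^m : \beta_i \leq \kappa\, d^{\alpha_i} \text{ for all } i \}
\subset A_d \subset
\{ \beta \in \N_0^m : \beta_i \leq C d^{\alpha_i} \text{ for all } i \} .
\end{equation}
\end{thm}

\begin{proof}
We first show that
\begin{equation} \label{eq:upper}
w_i(d) \leq C d^{\alpha_i} , \qquad i = 1,\ldots,m .
\end{equation}
The widths are nonincreasing in $i$, and the slopes are constant between
consecutive vertices of the graph of $\varphi$. So it is enough to treat
$i = c+1$, where $\bigl(c,\varphi(c)\bigr)$ is a vertex and $0 \leq c < m$.
Such a vertex is an admissible pair. Take a corresponding polydisc, with
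coordinates $(y,z)$.

Let $\sN$ be the set from Proposition~\ref{prop:spread}. By Fubini's theorem we
can choose a slice $L$, say $L = \{ y = 0 \}$, with two properties. First,
$\dim V_d|_L$ is maximal for every $d$. Second, almost every point of $L$ lies
outside $\sN$ and carries a generic frame of $M$. Let $p \in L$ be such a point
that is also very general in the manifold $L$. Then every nonzero element of
$V_d|_L$ has order at most $\theta_L(d)$ at $p$.

Let $P \in V_d$ be nonzero, and let $j$ be as in Lemma~\ref{lemma:leaf}. That
lemma gives
\begin{equation}
\ord_p P \leq j + \theta_L(d) .
\end{equation}
So if $\ord_p P > \theta_L(d)$, then $j \geq 1$. In this case $P$ vanishes on
$L$, and its leading form at $p$ vanishes on $T_pL$. Now let $\xi$ be a generic
frame at $p$. Since $T_pL$ has codimension $c$, it contains a nonzero vector in
the span of $\xi_1,\ldots,\xi_{c+1}$. By Lemma~\ref{lemma:widths}(iii),
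\begin{equation} \label{eq:widthleaf}
w_{c+1}(d) \leq \theta_L(d) .
\end{equation}

Let $k = \dim \overline{L}$, so that $n-k \geq \varphi(c)$. Apply
Proposition~\ref{prop:zero} to the manifold $L$ and the set $\sN \cap L$. We
obtain a germ $Z \subset L$ at a point outside $\sN$ such that
\begin{equation} \label{eq:leafbound}
\theta_L(d) \leq mn (\deg \overline{L})\, d^{\,h'/c'} ,
\end{equation}
where $c' = \dim L - \dim Z \geq 1$ and $h' = k - \dim \overline{Z}$. By
Proposition~\ref{prop:spread}, the pair $(c+c',\, n-k+h')$ is admissible for
$M$. As $\varphi$ is concave,
\begin{equation}
\varphi(c) + h' \leq n-k+h' \leq \varphi(c+c')
\leq \varphi(c) + c' \alpha_{c+1} .
\end{equation}
Thus $h'/c' \leq \alpha_{c+1}$. The slice $L$ does not depend on $d$, so
\eqref{eq:widthleaf} and \eqref{eq:leafbound} prove \eqref{eq:upper}. The
second inclusion of the theorem follows from Lemma~\ref{lemma:widths}(ii).

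For the first inclusion, note that $n$ of the coordinates of $\C^N$ are
algebraically independent on $M$. Hence
\begin{equation} \label{eq:volume}
\frac{d^n}{n!} \leq \dim V_d \leq \prod_{i=1}^m \bigl( w_i(d)+1 \bigr)
\leq 2^m \prod_{i=1}^m w_i(d) .
\end{equation}
The slopes add up to $n$. So \eqref{eq:upper} and \eqref{eq:volume} force
$w_i(d) \geq \kappa' d^{\alpha_i}$ for every $i$, with a constant
$\kappa' > 0$. For $d \geq m$, Lemma~\ref{lemma:widths}(ii) shows that $A_d$
contains the box with sides $w_i(\lfloor d/m \rfloor)$, and
$\lfloor d/m \rfloor \geq d/(2m)$. This gives the first inclusion for
$d \geq m$. For $d < m$, decrease $\kappa$ so that the box contains only $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in \eqref{eq:theta} follows from Propositions
\ref{prop:spread} and \ref{prop:zero}. The lower bound follows from
$\theta(d) = w_1(d) \geq \kappa' d^{\alpha_1}$.

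For \eqref{eq:rho}, use \eqref{eq:count} and Theorem~\ref{thm:box}. The set
$\{ \beta \in A_d : \abs{\beta} < t \}$ contains all $\beta$ with
$\beta_i \leq \min\bigl(\kappa d^{\alpha_i}, (t-1)/m\bigr)$ for all $i$. It is
contained in the set of $\beta$ with
$\beta_i \leq \min(C d^{\alpha_i}, t-1)$ for all $i$. The number of points in
each of these boxes is comparable to $\prod \min(t,d^{\alpha_i})$.

Finally, an admissible pair with $c \geq 1$ satisfies
$h/c \leq 1 + (n-m)/c \leq n-m+1$.
\end{proof}

\section{Several points} \label{section:multi}

A weighted dilation degenerates $V_d$ to the span of its initial monomials. For
that space, questions about several points reduce to Hermite interpolation on a
grid.

\begin{lemma} \label{lemma:degenerate}
Let $V_d^0$ be the span of the monomials $x^\beta$, $\beta \in A_d$. Let
$a_1,\ldots,a_S$ be points of $\C^m$, and let $r$ be the rank of the map taking
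an element of $V_d^0$ to its jets of order $T-1$ at these points. Then the
corresponding map on $V_d$ has rank at least $r$ for all $(p_1,\ldots,p_S)$
outside a proper analytic subset of $M^S$.
\end{lemma}

\begin{proof}
Use coordinates given by a generic frame. Take a basis $f_\beta$,
$\beta \in A_d$, of $V_d$ with
$f_\beta = x^\beta + \text{smaller monomials}$. Put
$\omega_i = 1 - \eta^i$. If $\eta > 0$ is small enough, then
$\omega \cdot \gamma > \omega \cdot \beta$ whenever $\beta \in A_d$ and
$x^\gamma < x^\beta$. Write
$\epsilon^\omega x =
(\epsilon^{\omega_1} x_1,\ldots,\epsilon^{\omega_m} x_m)$. Then
\begin{equation}
\epsilon^{-\omega \cdot \beta} f_\beta(\epsilon^\omega x) \to x^\beta
\qquad \text{as } \epsilon \to 0^+ ,
\end{equation}
uniformly on compact subsets of $\C^m$. So for small $\epsilon$ the jet map on
$V_d$ has rank at least $r$ at the points $\epsilon^\omega a_j$. The jet map is
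a holomorphic bundle map over the connected manifold $M^S$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $G = \prod_{i=1}^m \{ 1,\ldots,k_i \} \subset \C^m$ be a grid, and let
$\ell \geq 1$. Consider the polynomials of degree less than $k_i \ell$ in each
variable $x_i$. By Hermite interpolation in each variable, such a polynomial is
determined by the values on $G$ of its derivatives $\partial^\beta$ with all
$\beta_i < \ell$, and these values can be prescribed arbitrarily. Let
$\kappa_0$ and $C_0$ be the constants of Theorem~\ref{thm:box}.

For (i), take $\ell = \lceil T/m \rceil$ and
$k_i = \lfloor C_0 d^{\alpha_i}/\ell \rfloor + 1$. Then
$m(\ell-1) \leq T-1$. So an element of $V_d^0$ that vanishes to order $T$ on
$G$ is zero. The number of points of $G$ is at most a constant times
$\Phi(d,T)$. The first claim follows from Lemma~\ref{lemma:degenerate}.

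Vanishing to order $T$ at $S$ points imposes at most $S \rho(d,T)$ linear
conditions. By \eqref{eq:rho} and \eqref{eq:slopes}, the number $\rho(d,T)$ is
at most a constant times $d^n/\Phi(d,T)$. Since $\dim V_d \geq d^n/n!$, the
second claim follows.

For (ii), suppose that $T \leq \kappa_0 d^{\alpha_m}$. Take $\ell = T$ and
$k_i = \lfloor \kappa_0 d^{\alpha_i}/T \rfloor \geq 1$. Then $V_d^0$
interpolates arbitrary jets of order $T-1$ on $G$. The grid has at least
$(\kappa_0/2)^m d^n/T^m$ points. The first claim follows by applying
Lemma~\ref{lemma:degenerate} to $S$ of these points.

Conversely, interpolation at one general point requires $T-1 \leq w_m(d)$.
Interpolation at $S$ points requires $S \binom{T-1+m}{m} \leq \dim V_d$. By
Theorem~\ref{thm:box}, the right-hand sides are at most constant multiples of
$d^{\alpha_m}$ and $d^n$ respectively.
\end{proof}

\section{Examples} \label{section:examples}

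For hypersurfaces the answer takes a simple form.

\begin{cor} \label{cor:hypersurface}
Let $M \subset \C^{m+1}$ be a connected complex hypersurface that is Zariski
dense. Let $c \geq 1$ be the least codimension of a foliation of an open subset
of $M$ whose leaves are open subsets of algebraic varieties. Then
$\alpha(M,p) = 1 + 1/c$ at a very general point $p$.
\end{cor}

\begin{proof}
Here $n = m+1$. An admissible pair $(c',h)$ has $h \leq c'+1$, and equality
means that the slices are open subsets of algebraic varieties. So the largest
value of $h/c'$ is $(c+1)/c$.
\end{proof}

\begin{example}
The surface $z = e^{xy}$ in $\C^3$ is foliated, away from $x=y=0$, by the
algebraic curves on which $xy$ is constant. Its slopes are $(2,1)$. At a very
general point, polynomials of degree $d$ vanish to order comparable to $d^2$,
but they interpolate all jets only up to order comparable to $d$.
\end{example}

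\begin{example}
Consider the surface $z = e^x + e^y$. On a germ of an algebraic curve contained
in it we have
\begin{equation}
e^x (dx - dy) = dz - z\, dy .
\end{equation}
If $dx \neq dy$ on the curve, then $e^x$ and $e^y$ are algebraic functions on
the curve. This forces $x$ and $y$ to be constant, which is impossible. So
$y - x$ is a constant $a$, and $z = (1+e^a)e^x$ gives $e^a = -1$. The surface
therefore contains only countably many algebraic curves, and its slopes are
$(3/2,3/2)$. Both the largest order of vanishing and the order of interpolation
are comparable to $d^{3/2}$.
\end{example}

\begin{example} \label{ex:lacunary}
Let $a_1 = 2$ and $a_{k+1} = a_k^{k+1}$. Let $M$ be the graph of
$y = \sum_k x^{a_k}$ over the unit disc. The polynomial
$y - \sum_{j \leq k} x^{a_j}$ has degree $a_k$, and it vanishes to order
$a_k^{k+1}$ at the origin. Hence $\alpha(M,0) = \infty$, whereas
$\alpha(M,p) = 2$ at a very general point.
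\end{example}

We end with a remark on the scope of the results. By
Example~\ref{ex:lacunary}, the restriction to very general points cannot be
removed for an arbitrary $M$. For leaves of algebraic foliations one may hope
for the same exponents at every point. Our proof differentiates with respect to
the point, and it does not address that question.

\end{document}
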